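# A short proof of the asymptotic count of graphs without large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousset, Nenadov and Steger used hypergraph containers and supersaturation to show that there are $2^{(1-1/r)\binom n2+o(n^2/r)}$ graphs on $n$ vertices with no $K_{r+1}$, provided $3\le r+1\le(\log n)^{1/4}/2$. We give a self-contained proof of about one page, using one greedy procedure and the pigeonhole principle. It works for all $r=o(\log n)$. A randomised variant extends the formula to $r\le\frac1{11}\log_2 n$, a range that is best possible up to the constant factor.

## 1. Introduction

Let $f_r(n)$ be the number of $K_{r+1}$-free graphs on $n$ labelled vertices. Throughout, $r\ge2$ and logarithms are to base 2, except in ranges quoted from other papers. We study the estimate

$$\log f_r(n)=\Big(1-\frac1r\Big)\binom n2+o\Big(\frac{n^2}{r}\Big),\tag{1}$$

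where $r$ may depend on $n$.

### Previous results

For fixed $r$, (1) is due to Erdős, Kleitman and Rothschild [5]. Kolaitis, Prömel and Rothschild [7] strengthened it by showing that almost all $K_{r+1}$-free graphs are $r$-partite.

The main theorem of Mousset, Nenadov and Steger [9] states that (1) holds whenever the clique size $\ell=r+1$ satisfies $3\le\ell\le(\log n)^{1/4}/2$. They asked whether it holds up to the clique number of $G_{n,1/2}$, which is $(2+o(1))\log_2n$. Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh [1] proved that almost all $K_{r+1}$-free graphs are $r$-partite for $r\le(\log n)^{1/4}$. Balogh and Samotij [3] extended this to $r\le\log n/(121\log\log n)$. Their theorem implies (1) in that range, which is, to my knowledge, the widest previously established.

All three papers on growing $r$ use hypergraph containers [2, 11]. The proof in [9] has three ingredients: the container theorem, co-degree estimates for a $\binom\ell2$-uniform hypergraph, and the Lovász–Simonovits supersaturation theorem [8]. Container theorems now have short proofs, due to Campos and Samotij [4] and to Nenadov and Pham [10]. These shorten the first ingredient, but one must still apply the theorem to the hypergraph of cliques and bound the sizes of the containers.

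### What is new

The main contribution is a direct proof that uses none of these ingredients. It does not use the regularity lemma or Turán's theorem either. Write $h(x)=-x\log x-(1-x)\log(1-x)$, with $h(0)=0$.

**Theorem 1.** *For all $n\ge1$, $r\ge2$ and $0<\varepsilon\le1/2$,*

$$\Big(1-\frac1r\Big)\binom n2\le\log f_r(n)\le\Big(1-\frac{1-h(\varepsilon)}r\Big)\binom n2+\big(\varepsilon^{-r}+5\log n\big)n^{3/2}.$$

*In particular, (1) holds whenever $r=o(\log n)$.*

This contains the theorem of [9], and its entire proof is Section 2. Section 3, which is not needed for Theorem 1, refines the argument to give the following.

**Theorem 2.** *Uniformly for $n\ge1$ and $r\ge2$,*

$$\log f_r(n)=\Big(1-\frac1r\Big)\binom n2+O\big(6^rn^{7/4}\big).$$

*In particular, for $r\le\frac1{11}\log n$ the error is $O(n^{1.99})$, and (1) holds.*

For $r=\lceil2\log n\rceil$ almost all graphs are $K_{r+1}$-free, so (1) fails. Theorem 2 therefore answers the question of [9] up to a constant factor. We do not obtain the sharp constant, and we do not reprove the structural theorems of [1, 3].

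### The idea

A classical argument, going back to Zarankiewicz [12], shows that a $K_{r+1}$-free graph has a vertex $v$ with at least $n/r$ non-neighbours. Indeed, the non-neighbourhoods of the vertices of a maximal clique cover the vertex set. If we knew where the non-neighbours of $v$ were, we would save $n/r$ bits in describing its neighbourhood, and (1) would follow by induction.

We adapt this argument to find a set of about $n/r$ vertices, almost all non-adjacent to $v$, that has a short description in terms of $G-v$. Counting one vertex at a time, and describing a set by a short record of greedy deletions, are ideas from the work of Kleitman and Winston [6].

## 2. Proof of Theorem 1

We use one standard estimate. For $0\le p\le1/2$,

$$\text{an $m$-element set has at most $2^{h(p)m}$ subsets of size at most $pm$.}\tag{2}$$

This holds because, when elements are chosen independently with probability $p$, each such subset is the outcome with probability at least $p^{pm}(1-p)^{(1-p)m}=2^{-h(p)m}$.

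Let $G$ be a graph on an $n$-element set $V$. For $K\subseteq V$, let $N(K)$ be the set of vertices adjacent to every vertex of $K$. In particular, $N(\emptyset)=V$. We omit braces when listing the elements of $K$. Call $B\subseteq V$ *simple for* a vertex $v$ if

$$B=\bigcup_{K\in\mathcal K}N(K)\ \setminus\bigcup_{K\in\mathcal L}N(K),$$

where each of $\mathcal K$ and $\mathcal L$ consists of at most $\sqrt n/r$ subsets of $V\setminus\{v\}$, all of size less than $r$.

**Lemma 3.** *Let $0<\varepsilon\le1/2$. If $G$ is $K_{r+1}$-free, then there are a vertex $v$ and a set $B$, simple for $v$, such that*

$$|B|\ge\frac nr-\varepsilon^{-r}\sqrt n\qquad\text{and}\qquad|N(v)\cap B|\le\varepsilon|B|.$$

*Proof.* Put $\lambda=r\sqrt n$ and $Y_0=V$. We build a clique $v_1,v_2,\dots$ in rounds, recording some small sets along the way. Round $i$ has two steps.

**(a)** Choose a vertex $v_i\in N(v_1,\dots,v_{i-1})$ that lies in no set recorded so far. If there is none, stop.

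**(b)** Start with $Y=Y_{i-1}$. As long as there is a set $K\subseteq V\setminus\{v_i\}$ with $|K|<r$ such that $P=N(K)\cap Y$ satisfies

$$|P|\ge\lambda\qquad\text{and}\qquad|N(v_i)\cap P|<\varepsilon|P|,$$

record $K$ and delete $P$ from $Y$. Let $Y_i$ be what remains. The graph itself is never changed.

Let $k$ be the number of completed rounds. Since $v_1,\dots,v_k$ form a clique, $1\le k\le r$. The deleted sets are disjoint, so at most $n/\lambda=\sqrt n/r$ sets are recorded in total. Together these contain fewer than $\lambda$ vertices. As the procedure stopped,

$$|N(v_1,\dots,v_k)|<\lambda.\tag{3}$$

We claim that $|Y_k|<\varepsilon^{-k}\lambda$. For $0\le i\le k$, put

$$A_i=N(v_{i+1},\dots,v_k)\cap Y_i.$$

Then $A_k=Y_k$, $A_0=N(v_1,\dots,v_k)$ and $A_{i-1}\supseteq N(v_i)\cap A_i$. At the end of round $i$, the set $K=\{v_{i+1},\dots,v_k\}$ did not qualify in step (b). Hence, for $1\le i\le k$,

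$$|A_i|\ge\lambda\quad\Longrightarrow\quad|A_{i-1}|\ge\varepsilon|A_i|.\tag{4}$$

If $|Y_k|\ge\varepsilon^{-k}\lambda$, then (4) gives $|A_i|\ge\varepsilon^{-i}\lambda$ for $i=k,k-1,\dots,0$, contradicting (3). This proves the claim.

The $k\le r$ sets $Y_{i-1}\setminus Y_i$ partition $V\setminus Y_k$. So one of them, say $B=Y_{i-1}\setminus Y_i$, has size at least $(n-\varepsilon^{-r}\lambda)/r=n/r-\varepsilon^{-r}\sqrt n$. It is the disjoint union of the sets deleted in round $i$, so $|N(v_i)\cap B|\le\varepsilon|B|$.

Finally, $B$ is simple for $v_i$. Take $\mathcal K$ to consist of the sets recorded in round $i$, and $\mathcal L$ of those recorded earlier. These sets avoid $v_i$ by (b) and (a), respectively. ∎

*Proof of Theorem 1.* A uniformly random $r$-colouring of $V$ has $(1-1/r)\binom n2$ bichromatic pairs on average. Fix a colouring with at least this many. Every set of its bichromatic pairs is a $K_{r+1}$-free graph, which proves the lower bound.

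For the upper bound, let $n\ge2$. We specify a $K_{r+1}$-free graph $G$ by the following data, with $v$ and $B$ as in Lemma 3.

1. *The vertex $v$ and the graph $G-v$.* There are at most $nf_r(n-1)$ choices.

2. *The set $B$.* There are at most $n^{r-1}<n^r$ subsets of $V\setminus\{v\}$ of size less than $r$. Listing members and padding with blanks, we see that each of $\mathcal K,\mathcal L$ can be chosen in at most $(n^r)^{\sqrt n/r}=n^{\sqrt n}$ ways. Since their members avoid $v$, these families and $G-v$ determine $B\setminus\{v\}$. So there are at most $2n^{2\sqrt n}$ choices for $B$.

3. *The set $N(v)$.* By (2), there are at most $2^{n-(1-h(\varepsilon))|B|}$ choices.

Write $\alpha=1-(1-h(\varepsilon))/r\le1$. Using the lower bound on $|B|$, we obtain

$$\begin{aligned}\log f_r(n)-\log f_r(n-1)&\le\alpha n+\varepsilon^{-r}\sqrt n+1+(2\sqrt n+1)\log n\\&\le\alpha(n-1)+\big(\varepsilon^{-r}+5\log n\big)\sqrt n.\end{aligned}$$

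Summing with $r$ and $\varepsilon$ fixed, and using $f_r(1)=1$, gives the upper bound.

If $r=o(\log n)$, take $\varepsilon=n^{-1/(4r)}$. Then $\varepsilon\to0$, so $h(\varepsilon)\to0$. Also $(\varepsilon^{-r}+5\log n)n^{3/2}=O(n^{7/4})=o(n^2/r)$. This proves (1). ∎

## 3. Cliques of logarithmic size

The proof above needs $\varepsilon\to0$, and this limits it to $r=o(\log n)$. To go further, we credit each deleted set with the number of bits it saves, and we choose the thresholds at random.

For $0\le p\le1$, let $g(p)=1-h(\min\{p,1/2\})\ge0$. The *density* of $v$ in a nonempty set $P$ is $d(v,P)=|N(v)\cap P|/|P|$. A *list for $v$* is a sequence $K_1,\dots,K_t$ of subsets of $V\setminus\{v\}$ of size less than $r$, where $0\le t\le\sqrt n/r$, whose *pieces*

$$P_j=N(K_j)\setminus\big(N(K_1)\cup\dots\cup N(K_{j-1})\big)$$

are nonempty. The *saving* of the list is $\sum_jg(d(v,P_j))\,|P_j|$.

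**Lemma 4.** *If $G$ is $K_{r+1}$-free, then some vertex has a list with saving at least $n/r-6^rn^{3/4}$.*

*Proof.* Let $s\ge0$ be the largest saving of any list for any vertex. Let $\varepsilon_1,\dots,\varepsilon_r$ be independent random variables on $(0,1/2]$ with distribution function $h$. Then $\Pr(\varepsilon_i>p)=g(p)$ for $0\le p\le1$, and

$$\mathbb E\,\varepsilon_i^{-1/2}=\int_0^{1/2}x^{-1/2}\log\frac{1-x}{x}\,dx\le\int_0^1x^{-1/2}\log\frac1x\,dx=\frac4{\ln2}<6.\tag{5}$$

Run the procedure of Lemma 3 with $\varepsilon_i$ in place of $\varepsilon$ in round $i$. In step (b), always take a qualifying $K$ that minimises $d(v_i,N(K)\cap Y)$. Make all remaining choices according to fixed orderings of the vertices and of the subsets of $V$. Put $B_i=Y_{i-1}\setminus Y_i$ for $i\le k$, and $B_i=\emptyset$ for $k<i\le r$.

We first show that $\mathbb E|B_i|\le s$. Condition on $\varepsilon_1,\dots,\varepsilon_{i-1}$. This determines whether $v_i$ exists, and we may assume that it does. It also determines $v_i$, $Y_{i-1}$ and the sets recorded so far.

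Imagine running step (b) with no upper limit on the density, still requiring $|P|\ge\lambda$ and still choosing the least density each time. This deletes a sequence of sets $Q_1,Q_2,\dots$ that does not depend on $\varepsilon_i$. The sets recorded in earlier rounds, followed by those recorded in the imagined run, form a list for $v_i$. Indeed, they avoid $v_i$, and their pieces are the deleted sets, which are disjoint and have size at least $\lambda$.

The actual round deletes an initial segment of $Q_1,Q_2,\dots$, and it deletes $Q_j$ only if $\varepsilon_i>d(v_i,Q_j)$. Therefore

$$\mathbb E\big[\,|B_i|\ \big|\ \varepsilon_1,\dots,\varepsilon_{i-1}\big]\le\sum_jg(d(v_i,Q_j))\,|Q_j|\le s.$$

Taking expectations and summing over $i$ gives $n-\mathbb E|Y_k|\le rs$.

Next we bound $|Y_k|$. Statement (3) still holds, as does (4) with $\varepsilon_i$ in place of $\varepsilon$. As before, they give

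$$|Y_k|<\frac{\lambda}{\varepsilon_1\cdots\varepsilon_k}\le\frac{\lambda}{\varepsilon_1\cdots\varepsilon_r}.$$

Since also $|Y_k|\le n$, we have $|Y_k|\le\sqrt{n\lambda}\,(\varepsilon_1\cdots\varepsilon_r)^{-1/2}$. By (5) and independence, $\mathbb E|Y_k|\le6^r\sqrt r\,n^{3/4}$. Hence $s\ge n/r-6^rn^{3/4}$. ∎

*Proof of Theorem 2.* The lower bound is in Theorem 1. For the upper bound, let $n\ge2$. Given a $K_{r+1}$-free graph $G$, take $v$ and a list as in Lemma 4, and specify:

- the vertex $v$ and the graph $G-v$, in at most $nf_r(n-1)$ ways;
- the list, in at most $n^{\sqrt n}$ ways;
- which piece, if any, contains $v$, in at most $n$ ways;
- the numbers $|N(v)\cap P_j|$, in at most $n^{\sqrt n}$ ways.

These data determine the pieces, their densities and the saving $s$. By (2), $\binom m{pm}\le2^{(1-g(p))m}$ whenever $pm\in\{0,\dots,m\}$, the case $p>1/2$ being trivial. The pieces are disjoint, so at most $2^{n-s}$ choices remain for $N(v)$. Thus

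$$\log f_r(n)-\log f_r(n-1)\le\Big(1-\frac1r\Big)n+6^rn^{3/4}+(2\sqrt n+2)\log n.$$

Summing with $r$ fixed gives the stated bound. Finally, if $r\le\frac1{11}\log n$, then $6^r\le n^{(\log6)/11}\le n^{0.24}$. ∎
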